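\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A proof of Mouchet's conjectures on sums of cosines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the largest possible sum of the cosines of all angles determined by $N$ points in
$\R^3$ is $\frac29N^3-\frac12N^2-\Theta(N^{3/2})$, and that the maximizing configurations become
uniformly distributed on a sphere. For $N=5$, $6$ and $12$ we find the exact maximum, which is
attained only by a particular triangular bipyramid, the regular octahedron and the regular
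icosahedron, respectively. This settles Mouchet's conjectures for five points, for six points and
for large $N$. The problem is reduced to one about distances, and the bounds come from positive
definite kernels and explicit certificates that can be checked by hand.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Formulation}

For a configuration $X=(x_1,\dots,x_N)$ of $N\ge3$ distinct points of $\R^3$, let
\[
F(X)=\sum_{i=1}^N\ \sum_{\substack{j<k\\ j,k\ne i}}\cos\angle x_jx_ix_k,
\qquad M_N=\sup_X F(X).
\]
In 2006 A.~Mouchet conjectured that $M_N\sim\frac29N^3$, with the optimal points spread uniformly
over a sphere. He also conjectured that the optimum is a triangular bipyramid for $N=5$ and the
regular octahedron for $N=6$ \cite{M1,M2}. We prove these three statements, and we solve the case
$N=12$ as well.

\begin{theorem}\label{thm:large}
For every $N\ge3$ the supremum $M_N$ is attained, and
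\[
M_N=\frac29N^3-\binom N2-\theta_NN^{3/2}\qquad\text{with}\qquad \frac1{16}\le\theta_N\le\frac73 .
\]
If maximizers are placed so that $\sum x_i=0$ and $\sum|x_i|^2=N$, then the measures
$\frac1N\sum\delta_{x_i}$ converge weakly to the uniform probability measure $\sigma$ on the unit
sphere $\Sph^2$.
\end{theorem}

To describe the bipyramid, let $v=0.0862\ldots$ be the unique number in $(0,\frac49)$ for which
\begin{equation}\label{eq:v}
\ell_1=\frac1{1-v},\quad \ell_2=\frac1{1-9v/4},\quad \ell_3=\frac1{1+3v/2}
\qquad\text{satisfy}\qquad \frac{\ell_1^2}3+\frac{\ell_2^2}4=\ell_3^2 .
\end{equation}
Let $B$ consist of the vertices of an equilateral triangle of side $\ell_1$ and the endpoints of a
perpendicular segment of length $\ell_2$ with the same center. The six remaining distances in $B$
are equal to $\ell_3$.

\begin{theorem}\label{thm:small}
We have
\begin{align*}
M_5&=\tfrac52(3\ell_1+\ell_2+6\ell_3)-10\approx14.5916,\\
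M_6&=12+12\sqrt2,\\
M_{12}&=90+60\sqrt5+60\sqrt{1+2/\sqrt5}.
\end{align*}
Up to similarity, the only maximizers are $B$, the regular octahedron and the regular icosahedron,
respectively.
\end{theorem}

\subsection{On the use of AI}

This paper was written by Claude, an AI system. No program was run for the proofs. The few
numerical inequalities that they need are displayed in the text.

\subsection{History of the problem and related work}

The question comes from quantum mechanics. Put
\begin{equation}\label{eq:Phi}
u_{ij}=\frac{x_i-x_j}{|x_i-x_j|},\qquad P_i=\sum_{j\ne i}u_{ij},\qquad
\Phi(X)=\sum_i|P_i|^2=N(N-1)+2F(X).
\end{equation}
For the Hamiltonian $\mathcal H=-\frac12\sum_i\nabla_i^2-\sum_{i<j}|x_i-x_j|^{-1}$ of $N$
gravitating particles, integration by parts gives
\[
\langle\psi,\mathcal H\psi\rangle
=\frac12\sum_i\bigl\|\nabla_i\psi+\tfrac12P_i\psi\bigr\|^2-\frac18\int\Phi\,|\psi|^2 .
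\]
Thus an upper bound on $F$ bounds the ground state energy from below, which was Mouchet's
motivation \cite{M1,M2}. Theorem~\ref{thm:large} yields $\mathcal H\ge-N^3/18$.

The three cosines of a triangle add up to $1+r/R$, where $r$ and $R$ are its inradius and
circumradius. Hence $M_N\le\frac32\binom N3\sim\frac14N^3$, with equality for $N=3$ and $N=4$.
On numerical evidence, Mouchet stated conjectures for $N=5$, $6$, $8$ and $N\to\infty$.
Hiriart-Urruty included the question in his list of open problems in optimization
\cite[Problem~4]{HU}. Zhao \cite{Z} recently found a counterexample to the exact eight-point
conjecture. We know of no earlier proof of any of the other three. We do not determine $M_8$.

Our first step replaces $F$ by the sum of distances at a fixed moment of inertia. The map that
does this is known in multidimensional scaling as the Guttman transform; see de~Leeuw \cite{dL}.
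The continuous version of the distance problem was solved by Buja, Logan, Reeds and Shepp
\cite{BLRS}. Once the reduction is made, the leading term in Theorem~\ref{thm:large} also follows
from their theorem.

More is known when the points are required to lie on a sphere. There the order of the second term
in the maximal sum of distances is due to Alexander \cite{Al} and Beck \cite{Be}. The five-point
case was settled with a computer by Hou and Shao \cite{HS}. The octahedron and the icosahedron
are optimal by the linear programming method of Delsarte and Yudin \cite{KY,An}, and we use the
Hermite interpolation argument in the form given by Cohn and Kumar \cite{CK}. These spherical
results do not bound our problem, in which the radii are free. Indeed, the vertices of $B$ do not
lie on a sphere.

\subsection{A degeneracy}\label{subsec:deg}

The sphere wins by a very small margin. Take many points spread uniformly over $\Sph^2$, and move
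a proportion $\varepsilon$ of them to a tiny cluster at the center. At an outer point $|P_i|/N$
tends to $\varepsilon+\frac23(1-\varepsilon)$, and at an inner point it is at most
$\varepsilon+o(1)$. In the limit,
\[
\frac{\Phi}{N^3}=\frac49(1-\varepsilon)\Bigl(1+\frac\varepsilon2\Bigr)^2+O(\varepsilon^3)
=\frac49-\frac{\varepsilon^2}3+O(\varepsilon^3).
\]
So leaving the sphere costs nothing to first order. For a fixed $N$, whether the optimal points
lie on a sphere is decided by lower order terms, and the certificate has to control them.

\section{Reduction to a problem about distances}\label{sec:reduction}

For $Q=(q_1,\dots,q_N)\in(\R^3)^N$, with repetitions allowed, define
\[
W(Q)=\sum_{i<j}\bigl(2|q_i-q_j|-|q_i-q_j|^2\bigr).
\]
This function is continuous and translation invariant, and it tends to $-\infty$ as the diameter
of $Q$ grows. It therefore has a maximum $W_N$.

The points of a maximizer are distinct. Indeed, suppose that $q_1=q_2$, and move $q_1$ by
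$\pm\varepsilon e$, where $|e|=1$. By convexity of the norm, the average of the two new values of
$W$ is at least $W(Q)+2\varepsilon-(N-1)\varepsilon^2$.

\begin{proposition}\label{prop:reduction}
We have $M_N=\frac N2W_N-\binom N2$. The maximizers of $F$ are exactly the configurations similar
to maximizers of $W$.
\end{proposition}
\begin{proof}
Let $X$ consist of distinct points. For every $Q$ with $\sum q_i=0$, the antisymmetry of $u_{ij}$
gives
\begin{equation}\label{eq:dual}
\sum_{i<j}\bigl(2(q_i-q_j)\cdot u_{ij}-|q_i-q_j|^2\bigr)
=\sum_i\bigl(2q_i\cdot P_i-N|q_i|^2\bigr)
=\frac{\Phi(X)}N-N\sum_i\Bigl|q_i-\frac{P_i}N\Bigr|^2 .
\end{equation}
Take for $Q$ first the centered translate of $X$, and then $X^*=(P_1/N,\dots,P_N/N)$, which is
centered as well. We obtain
\[
W(X)\le\frac{\Phi(X)}N\le W(X^*).
\]
Hence $\sup\Phi=NW_N$, and every maximizer of $W$ maximizes $\Phi$. The formula for $M_N$ follows
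from \eqref{eq:Phi}.

Conversely, let $X$ maximize $\Phi$. Then $X^*$ maximizes $W$, and equality in the second
inequality means that $x_i^*-x_j^*=\lambda_{ij}(x_i-x_j)$ with $\lambda_{ij}>0$. The
configuration $X$ is not collinear, because a collinear triple contributes $1$ to $F$ and any
other triple contributes more. The factors $\lambda_{ij}$ agree on the sides of every
nondegenerate triangle. Two collinear edges with a common vertex can be compared through a point
off their line. So all the $\lambda_{ij}$ are equal, and $X$ is similar to $X^*$. Finally, $F$ is
invariant under similarities.
\end{proof}

\begin{definition}
A configuration $Q$ is \emph{normalized} if $\sum q_i=0$ and $\sum|q_i|^2=N$. We write
\[
m(Q)=\frac1{N^2}\sum_{i,j}|q_i-q_j|,
\]
and we let $m_N$ be the maximum of $m$ over normalized configurations.
\end{definition}

If $Q$ is normalized and $\lambda\ge0$, then $W(\lambda Q)=N^2(\lambda m(Q)-\lambda^2)$.
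Maximizing over $\lambda$ gives
\begin{equation}\label{eq:Mm}
M_N=\frac{N^3m_N^2}8-\binom N2 .
\end{equation}
Moreover, the normalized maximizers of $F$ are exactly those of $m$.

\section{A Delsarte bound with free radii}\label{sec:bound}

For a function $p$ on $[-1,1]$ write $\bar p=\frac12\int_{-1}^1p(z)\,dz$. This is the mean of
$p(\xi\cdot\eta)$ with respect to $d\sigma(\eta)$, for any unit vector $\xi$. In particular,
integrating $\sqrt{1+r^2-2rz}$ shows that for $|x|=r$,
\begin{equation}\label{eq:g}
g(r):=\int|x-y|\,d\sigma(y)=1+\frac{r^2}3-e(r),\qquad
e(r)=\begin{cases}0,&r\le1,\\ (r-1)^3/(3r),&r\ge1.\end{cases}
\end{equation}

We call a polynomial $p$ \emph{positive definite} if it is a nonnegative combination of Legendre
polynomials. Such polynomials are closed under products. They satisfy $\bar p\ge0$ and
$|p|\le p(1)$ on $[-1,1]$, and the matrix $\bigl(p(\xi_i\cdot\xi_j)-\bar p\bigr)$ is positive
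semidefinite for all unit vectors $\xi_i\in\R^3$ \cite{Sch}.

In this section we fix a list of nodes $z_1,\dots,z_n$, with $n\ge3$, such that
\begin{enumerate}[label=(\roman*)]
\item $z_1=-1$, and every other node lies in $(-1,1)$ and is listed exactly twice;
\item the polynomials $\pi_j(z)=\prod_{i\le j}(z-z_i)$ are positive definite for $0\le j<n$.
\end{enumerate}
The \emph{interpolant} of a function is the polynomial of degree less than $n$ that matches its
values at the nodes and its derivative at the double nodes. Let $h$ be the interpolant of
$f(z)=\sqrt{2-2z}$, and put
\[
\Delta=\bar h-\frac43,\qquad D=\frac{h(1)}N-\Delta .
\]

\begin{theorem}\label{thm:bound}
Assume (i), (ii) and $D<2\Delta\le\frac43$. Then every normalized configuration of $N$ points
satisfies $m(Q)\le\frac43-D$. If equality holds, then all $q_i$ are unit vectors and
$q_i\cdot q_j$ is a node whenever $i\ne j$.
\end{theorem}
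\begin{proof}
\emph{Step 1: separating radii from directions.}
Write $\sqrt{1-t}=1-\sum_{k\ge1}b_kt^k$, where $b_k>0$ and $\sum b_k=1$. Put $y(z)=(1+z)/2$ and
\[
K_k(r,s)=\frac{(4rs)^k}{(r+s)^{2k-1}}
=\frac{4^k}{(2k-2)!}\int_0^\infty\tau^{2k-2}\,r^ke^{-\tau r}\,s^ke^{-\tau s}\,d\tau,
\]
with $K_k(0,0)=0$. The integral shows that $K_k$ is a positive semidefinite kernel on
$[0,\infty)$. For unit vectors with $\xi\cdot\eta=z$ we have
$|r\xi-s\eta|^2=(r+s)^2-4rs\,y(z)$, and so
\begin{equation}\label{eq:series}
|r\xi-s\eta|=r+s-\sum_{k\ge1}b_kK_k(r,s)\,y(z)^k .
\end{equation}

\emph{Step 2: the directions.}
Let $H_k$ be the interpolant of $y^k$. All derivatives of $y^k$ are nonnegative on $[-1,1]$, and
hence so are its divided differences. By Newton's formula and (ii), $H_k$ is positive definite.
The remainder $y^k-H_k$ is a divided difference times $\pi_n$, and $\pi_n\ge0$ on $[-1,1]$ by (i).
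Therefore $H_k\le y^k$, and for $k=n$ the inequality is strict away from the nodes. It follows
that $|H_k|\le H_k(1)\le1$. The series \eqref{eq:series} with $r=s=1$ can be differentiated
termwise for $z<1$, so $h=2-2\sum b_kH_k$.

Write $q_i=r_i\xi_i$ with $r_i\ge0$ and $|\xi_i|=1$. Replace $y^k$ by $H_k$ in \eqref{eq:series}
for every pair $i\ne j$. For $i=j$ the resulting expression equals $r_ih(1)$. Thus
\begin{align}
N^2m(Q)&\le\sum_{i,j}\Bigl(r_i+r_j-\sum_kb_kK_k(r_i,r_j)H_k(\xi_i\cdot\xi_j)\Bigr)
-h(1)\sum_ir_i\label{eq:first}\\
&\le\sum_{i,j}\chi(r_i,r_j)-h(1)\sum_ir_i,
\qquad \chi(r,s):=r+s-\sum_kb_k\bar H_kK_k(r,s).\notag
\end{align}
The second inequality holds because the matrices $(K_k(r_i,r_j))$ and
$(H_k(\xi_i\cdot\xi_j)-\bar H_k)$ are positive semidefinite, so their product has nonnegative
trace.

\emph{Step 3: the radii.}
Let $\E$ denote the average over $r=r_1,\dots,r_N$. Since $\bar H_k\ge0$, we have
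$\iint\chi\,d\nu\,d\nu\le0$ for the measure $\nu=\frac1N\sum\delta_{r_i}-\delta_1$, which has
total mass zero. Also $\chi(1,1)=\bar h$. Hence
\begin{equation}\label{eq:lin}
m(Q)\le2\,\E\,\chi(r,1)-\frac43-\Delta-(\Delta+D)\,\E\,r .
\end{equation}
Put $w=4r/(1+r)^2\in[0,1]$. Averaging \eqref{eq:series} over $\eta$, with $s=1$, gives
\[
\chi(r,1)-g(r)=(1+r)\sum_kb_k\bigl(\overline{y^k}-\bar H_k\bigr)w^k .
\]
The coefficients of this series are nonnegative, and the first one vanishes. Setting $r=1$ shows
that they add up to $\Delta/2$. Therefore $2\chi(r,1)\le2g(r)+\Delta(1+r)w^2$.

Insert this bound and \eqref{eq:g} into \eqref{eq:lin}. Since $\E\,r^2=1$ and
$\E\,r=1-\frac12\E(1-r)^2$, we get
\[
m(Q)\le\frac43-D+\E\Bigl[\frac D2(1-r)^2-\Delta(1+r)(1-w^2)-2e(r)\Bigr].
\]

\emph{Step 4: an inequality in one variable.}
Let $\kappa=1/\max(1,r)$. We have $w\ge r$ for $r\le1$ and $w\ge1/r$ for $r\ge1$, so
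\[
(1+r)(1-w^2)=(1-r)^2\,\frac{1+w}{1+r}\ge\kappa(1-r)^2 .
\]
Moreover $2e(r)=\frac23(1-\kappa)(1-r)^2\ge\Delta(1-\kappa)(1-r)^2$. As $\Delta\ge0$, we conclude
that
\[
m(Q)\le\frac43-D-\Bigl(\Delta-\frac D2\Bigr)\E(1-r)^2 .
\]
This proves the bound, and equality forces $r_i=1$ for all $i$. Equality in \eqref{eq:first} then
forces $\xi_i\cdot\xi_j$ to be a node for all $i\ne j$.
\end{proof}

\section{Strategy for the proof}

By Section~\ref{sec:reduction} it is enough to maximize $W$ or $m$. There are three parts.
\begin{itemize}
\item For $N=6$ and $N=12$, the certificate is a list of nodes that meets the hypotheses of
Theorem~\ref{thm:bound}. It is given in Section~\ref{sec:platonic}.
\item For $N=5$, the certificate is a suitably scaled affine dependence among the points.
Section~\ref{sec:five} treats this case and completes the proof of Theorem~\ref{thm:small}.
\item Theorem~\ref{thm:large} is proved in Section~\ref{sec:large}, using Gaussian kernels.
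\end{itemize}

\section{The certificates for six and twelve points}\label{sec:platonic}

Let $C$ be the regular octahedron or icosahedron inscribed in $\Sph^2$. As nodes we take the inner
products between distinct vertices of $C$:
\[
(-1,0,0)\quad\text{for }N=6,\qquad
(-1,-\alpha,-\alpha,\alpha,\alpha)\quad\text{for }N=12,\qquad \alpha=1/\sqrt5 .
\]
Condition (i) is clear. Each $\pi_j$ with $j<n$ is a product of factors $z$, $z+1$, $z+\alpha$ and
$z^2-\frac15=(z^2-\frac13)+\frac2{15}$. These are positive definite, so (ii) holds.

The octahedron is a spherical $3$-design and the icosahedron is a spherical $5$-design, while $h$
has degree at most $2$ and $4$, respectively. Summing $h(\xi\cdot\eta)$ over $\eta\in C$ for a
fixed $\xi\in C$ therefore gives $N\bar h=h(1)+Nm(C)$. Equivalently,
\[
m(C)=\frac43-D .
\]
So $C$ attains the bound of Theorem~\ref{thm:bound}. The hypothesis $D<2\Delta$ can be written as
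\begin{equation}\label{eq:check}
\tfrac32ND<h(1).
\end{equation}
The remaining hypothesis $\Delta\le\frac23$ will be clear from the values below, since $D>0$ and
$h(1)<1$ in both cases.

\subsection{The octahedron}
Here $m(C)=(1+2\sqrt2)/3$ and $D=(3-2\sqrt2)/3$. Since $h$ is quadratic,
$h(1)=h(-1)+2h'(0)=2-\sqrt2$. Condition \eqref{eq:check} holds, because
\[
9-6\sqrt2<0.52<0.58<2-\sqrt2 .
\]

\subsection{The icosahedron}
Put $c=2/\sqrt5$ and $\beta=\sqrt{1+c}$, so that $1.376<\beta<1.377$. From
$f(z)+f(-z)=2(1+\sqrt{1-z^2})^{1/2}$ we get $m(C)=(1+5\beta)/6$ and $D=(7-5\beta)/6$.

The odd part of $f$ is $-z\,\omega(z^2)$, where $\omega(t)=(1+\sqrt{1-t})^{-1/2}$. The odd part of
$h$ has degree at most $3$, and its value and derivative at $\alpha$ are those of the odd part of
$f$. Hence it equals $-zL(z^2)$, where $L$ is the tangent to $\omega$ at $t=\frac15$. We compute
\[
L(1)=\frac1\beta\Bigl(1+\frac c{4(1+c)}\Bigr)=\frac{\sqrt5}{2\beta},
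\qquad h(1)=h(-1)-2L(1)=2-\frac{\sqrt5}\beta .
\]
Condition \eqref{eq:check} holds, because
\[
3(7-5\beta)<0.36<0.37<2-\sqrt5/\beta .
\]

\subsection{The values and the equality cases}
In both cases $m_N=m(C)$, and \eqref{eq:Mm} gives the values in Theorem~\ref{thm:small}. A
normalized maximizer consists of unit vectors whose mutual inner products are nodes. For $N=6$
these inner products are $0$ and $-1$, so the points form a regular octahedron. For $N=12$ they
are at most $1/\sqrt5$, and the regular icosahedron is the only set of twelve unit vectors with
this property \cite{FT}.

\section{The certificate for five points}\label{sec:five}

The function $\ell_1^2/3+\ell_2^2/4-\ell_3^2$ of $v$ is strictly increasing on $[0,\frac49)$. Its
values at $0.086$ and $0.087$ are approximately $-0.0012$ and $0.0039$. Thus \eqref{eq:v} defines
$v$, and
\begin{equation}\label{eq:vrange}
0.086<v<0.087 .
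\end{equation}
Put $u=\sqrt v$, $b=\frac32u$ and $G_*=3\ell_1+\ell_2+6\ell_3$. By \eqref{eq:vrange}, $3u<0.9$ and
$G_*>9.8$.

\subsection{Affine dependences}
For any five points of $\R^3$ there is a nonzero $a\in\R^5$ with $\sum a_i=0$ and
$\sum a_iq_i=0$. Writing $d_{ij}=|q_i-q_j|$ and expanding the squares, we find
$\sum_{i<j}a_ia_jd_{ij}^2=0$. If $a$ is scaled so that $a_ia_j<1$ for all $i<j$, then
\begin{equation}\label{eq:G}
W(Q)=\sum_{i<j}\bigl(2d_{ij}-(1-a_ia_j)d_{ij}^2\bigr)\le G(a):=\sum_{i<j}\frac1{1-a_ia_j}.
\end{equation}
Equality holds exactly when $d_{ij}=1/(1-a_ia_j)$ for all $i<j$.

The bipyramid $B$ has the dependence $a_*=(u,u,u,-b,-b)$ and satisfies this equality condition.
Hence $W(B)=G(a_*)=G_*$.

\begin{lemma}\label{lem:average}
Let $x,y\ge0$ be two entries of $a$ with $s=x+y<1$. Suppose that the other three entries satisfy
$sa_k<1$ and
\[
T:=\sum_k\frac{a_k^2(2-sa_k)}{(1-sa_k)^2}<1 .
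\]
If $x\ne y$, then replacing both $x$ and $y$ by $s/2$ strictly increases $G$.
\end{lemma}
\begin{proof}
Fix $s$ and put $p=xy\in[0,s^2/4]$. The terms of $G$ that involve $x$ or $y$ add up to
\[
\frac1{1-p}+\sum_k\frac{2-sa_k}{1-sa_k+pa_k^2}.
\]
The derivative of this expression with respect to $p$ is at least $1-T>0$.
\end{proof}

\subsection{The inequality for $G$}

\begin{proposition}\label{prop:five}
Every nonzero vector of $\R^5$ with coordinate sum zero has a nonzero multiple $a$ such that
$a_ia_j<1$ for $i<j$, and either $G(a)<G_*$ or $a$ is a permutation of $a_*$.
\end{proposition}
\begin{proof}
After a change of sign, the vector has one or two negative entries.

\emph{Case of one negative entry.}
Scale the vector to $a=(x_1,x_2,x_3,x_4,-1)$, where $x_i\ge0$ and $\sum x_i=1$. Then
$x_ix_j\le\frac14$ for $i<j$, and $\sum_{i<j}x_ix_j=\frac12\sum x_i(1-x_i)$. Hence
\[
G(a)\le10+\frac23\sum_ix_i(1-x_i)-\sum_i\frac{x_i}{1+x_i}
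=10-\sum_ix_i\,\frac{1+2x_i^2}{3(1+x_i)}\le10-\frac14<G_* .
\]
Here we used $4(1+2x^2)\ge3(1+x)$.

\emph{Case of two negative entries.}
Scale the vector so that its nonnegative entries $x\ge y\ge z$ have sum $3u$. Then all entries
have absolute value less than $0.9$. We pass from $a$ to $a_*$ in three steps.

\emph{Step 1.} Since $G(-a)=G(a)$, we may apply Lemma~\ref{lem:average} to the two positive
entries of $-a$, with $s=3u$. For $t\in\{x,y,z\}$ we have $0\le t\le s<1$, and therefore
\[
\frac{t^2(2+st)}{(1+st)^2}\le\frac{t^2(2+t^2)}{(1+t^2)^2}\le t .
\]
The last inequality follows from $2t+t^3\le1+2t^2$. So $T\le3u<1$, and we may replace both
negative entries of $a$ by $-b$.

\emph{Step 2.} Apply the lemma to $x$ and $y$. Now $2u\le s\le3u$ and $z=3u-s\le u$. Thus
$z^2<0.09$, $sz\le2v<0.18$, $b^2<0.2$ and $sb\ge3v>\frac14$. It follows that
\[
T\le\frac{0.09\cdot2}{0.82^2}+2\cdot0.2\cdot\frac{2.25}{1.25^2}<0.85 .
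\]
We arrive at a vector $a'=(u+\delta,\,u+\delta,\,u-2\delta,\,-b,\,-b)$ with $0\le\delta\le u/2$.

\emph{Step 3.} Compare each product $p$ of two entries of $a'$ with the corresponding product
$p_0$ for $a_*$, using the identity
\[
\frac1{1-p}-\frac1{1-p_0}=\frac1{(1-p_0)^2}\Bigl((p-p_0)+\frac{(p-p_0)^2}{1-p}\Bigr).
\]
The product of the two negative entries is unchanged.

Three products have $p_0=v$. For one of them $p-p_0=\delta(2u+\delta)$ and $p\le\frac94v$. For
the other two $p-p_0=-\delta(u+2\delta)$ and $p\le v$. These differences add up to $-3\delta^2$.
Also $(2u+\delta)^2\le\frac{25}4v$ and $(u+2\delta)^2\le4v$.

The six remaining products have $p_0=-\frac32v$ and $p\le0$. Four of the differences equal
$-b\delta$ and two equal $2b\delta$. Their sum is zero, and the sum of their squares is
$27v\delta^2$. Altogether,
\[
G(a')-G_*\le\frac{\delta^2}{(1-v)^2}
\Bigl(-3+\frac{25v}{4-9v}+\frac{8v}{1-v}+27v\Bigl(\frac{1-v}{1+3v/2}\Bigr)^2\Bigr).
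\]
By \eqref{eq:vrange}, the three positive terms are at most
\[
\frac{2.175}{3.217}<0.68,\qquad \frac{0.696}{0.913}<0.77,\qquad
2.349\Bigl(\frac{0.914}{1.129}\Bigr)^2<1.54 .
\]
Their sum is less than $3$. So each of the three steps strictly increases $G$ unless it leaves
the vector unchanged.
\end{proof}

By \eqref{eq:G} and Proposition~\ref{prop:five}, $W_5=G_*$, and every maximizer of $W$ has the
same distances as $B$ after relabeling. Proposition~\ref{prop:reduction} now gives the case $N=5$
of Theorem~\ref{thm:small}.

\section{Proof of Theorem~\ref{thm:large}}\label{sec:large}

Put $\varepsilon_N=\frac43-m_N$.

\subsection{The upper bound for $m_N$}
For a finite signed measure $\nu$ on $\R^3$ and $\tau>0$, let
\[
\|\nu\|_\tau^2=\iint e^{-\tau|x-y|^2}\,d\nu(x)\,d\nu(y).
\]
The Gaussian has a strictly positive Fourier transform, so $\|\cdot\|_\tau$ is a norm. Let $Q$ be
normalized, and put $\mu=\frac1N\sum\delta_{q_i}$ and $\nu=\mu-\sigma$. By \eqref{eq:g},
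$\int g(|x|)\,d\mu\le\frac43$. Since
$|x|=\frac1{2\sqrt\pi}\int_0^\infty(1-e^{-\tau|x|^2})\tau^{-3/2}d\tau$, we obtain
\begin{equation}\label{eq:energy}
\frac1{2\sqrt\pi}\int_0^\infty\|\mu-\sigma\|_\tau^2\,\frac{d\tau}{\tau^{3/2}}
=-\iint|x-y|\,d\nu\,d\nu
=2\int g(|x|)\,d\mu-\frac43-m(Q)\le\frac43-m(Q).
\end{equation}
The diagonal terms alone give $\|\mu\|_\tau^2\ge1/N$, while
$\|\sigma\|_\tau^2=(1-e^{-4\tau})/(4\tau)\le1/(4\tau)$. For $\tau=N/(4s^2)$ with $0<s\le1$, the
triangle inequality therefore gives $\|\mu-\sigma\|_\tau\ge(1-s)/\sqrt N$. Substituting in
\eqref{eq:energy},
\begin{equation}\label{eq:epslow}
\varepsilon_N\ge\frac1{2\sqrt\pi}\int_0^1\frac{(1-s)^2}N\cdot\frac{4\,ds}{\sqrt N}
=\frac2{3\sqrt\pi}\,N^{-3/2}.
\end{equation}

\subsection{The lower bound for $m_N$}
We use Alexander's argument \cite{Al}. By \cite{RSZ}, the sphere $\Sph^2$ can be divided into $N$
parts of equal area, each of diameter at most $7/\sqrt N$. Choose one point uniformly from each
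part, independently. The expected value of $\sum_{i\ne j}|q_i-q_j|$ is $\frac43N^2$ minus the sum
of the mean distances within the parts. So some choice has $m(Q)\ge\frac43-7N^{-3/2}$. Centering
$Q$ does not increase $\sum|q_i|^2$, so normalizing $Q$ does not decrease $m(Q)$. Hence
\begin{equation}\label{eq:epsup}
\varepsilon_N\le7N^{-3/2}.
\end{equation}

\subsection{Conclusion}
By \eqref{eq:Mm},
\[
M_N=\frac29N^3-\binom N2-N^3\varepsilon_N\Bigl(\frac13-\frac{\varepsilon_N}8\Bigr).
\]
Since $0\le\varepsilon_N\le\frac43$, the last factor lies between $\frac16$ and $\frac13$. The
bounds on $\theta_N$ follow from \eqref{eq:epslow}, \eqref{eq:epsup} and $9\sqrt\pi<16$.

Finally, let $\mu_N$ be the measures of normalized maximizers. They have second moment $1$, so
the sequence is tight. If $\mu$ is a weak limit of a subsequence, then \eqref{eq:energy},
\eqref{eq:epsup} and Fatou's lemma give $\|\mu-\sigma\|_\tau=0$ for almost every $\tau$. Thus
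$\mu=\sigma$, and the proof is complete. \qed

\section{Where the certificates come from}

The remarks in this section are not needed for the proofs.

\subsection{Five points}
At a maximizer of $W$ the gradient vanishes, which says that
$\sum_{j\ne i}(1-1/d_{ij})(q_i-q_j)=0$ for every $i$. So the numbers $1-1/d_{ij}$ form an
equilibrium stress on the complete graph. For five points that affinely span $\R^3$, every such
stress is a multiple of $(a_ia_j)$, where $a$ is their affine dependence. This explains the form
of \eqref{eq:G}. Equation \eqref{eq:v} says that the scale of $a_*$ is the one that makes this
bound smallest.

\subsection{The condition $D<2\Delta$}
On the sphere, the linear programming bound is $\bar h-h(1)/N$, where the second term removes the
diagonal pairs. With free radii this term becomes $\frac{h(1)}N\,\E\,r$, which is smaller when the
radii are unequal. By the degeneracy of Section~\ref{subsec:deg}, the continuous potential $g$
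offers no compensation inside the ball. The compensation comes from the interpolation error
$\Delta$, which also decreases when two radii differ. The condition $D<2\Delta$ compares these two
effects for a point at the center.

\end{document}
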